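\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vac}{|0\rangle}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tens}{\mathcal{T}}
\newcommand{\glf}{\mathit{g\ell f}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A Short Construction of the Tensor Field Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and Kac showed that the tensor algebra over a Leibniz conformal
algebra is a field algebra. We give a short self-contained proof, based on
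a recursion obeyed by both sides of the associativity axiom.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Associativity of an ordinary unital algebra can be tested on generators.
Suppose that the algebra is spanned by the products
$a^1(a^2(\cdots(a^k1)))$ of generators, and that $(aB)C=a(BC)$ whenever
$a$ is a generator. Then
\begin{equation}\label{eq:classical}
((aA)B)C=a\bigl((AB)C\bigr),\qquad (aA)(BC)=a\bigl(A(BC)\bigr).
\end{equation}
So $(AB)C$ and $A(BC)$ obey the same recursion in $A$. They agree for
$A=1$, and hence for all $A$.

In a \emph{field algebra} \cite{BK}, the product $Y(A,z)B$ is a Laurent
series in $z$, and associativity says that $Y(Y(A,z)B,w)C$ and
$Y(A,z+w)Y(B,w)C$ agree after multiplication by a power of $z+w$.
We show that the argument above still works (Proposition~\ref{prop:assoc}).
Each recursion in \eqref{eq:classical} acquires two more terms, and the two
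recursions differ only in how negative powers of $z+w$ are expanded.

This leads to a short proof of the theorem of Bakalov and Kac
\cite[Theorem~5.1]{BK} that the tensor algebra $\tens(R)$ over any Leibniz
conformal algebra $R$ has a canonical field algebra structure
(Theorem~\ref{thm:main} below). The proof starts from the definitions and
quotes no other result.

The proof in \cite{BK} reaches associativity indirectly. It introduces the
opposite fields $Y^{\mathrm{op}}$, turns the $n$-th product axiom into a
delta-function formula for $[Y,Y^{\mathrm{op}}]$, propagates locality by a
weakly local version of Dong's lemma, and turns locality back into
associativity \cite[Lemma~2.5, Proposition~3.1, Corollary~3.2, Theorem~3.7,
Lemma~5.4]{BK}. The recursion replaces this whole chain. The earlier steps
also become shorter when they are based on the single relation
\begin{equation}\label{eq:key}
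[a_\la,b(z)]=e^{\la z}\,[a_\la b](z),\qquad a,b\in R.
\end{equation}
A double commutator takes the place of the identity among seven integrals
in \cite[Lemma~5.2]{BK}. The dictionary between fields and integral
identities in \cite[Sec.~4]{BK} is not needed, and the appeal to the Wick
formula for arbitrary fields \cite[(3.3.12)]{K} becomes one use of the
Leibniz rule.

The defining formulas \eqref{eq:wick} and \eqref{eq:Y} are those of
\cite{BK}, as uniqueness dictates. We also take from that paper the
induction in Lemma~\ref{lem:nth} (cf.\ \cite[Lemma~5.3]{BK}) and the use of
$T$ to pass from one coefficient of an identity to others. The observation
that associativity implies translation invariance is due to Li \cite{L1}
(see \cite[Lemma~2.5]{L2}). Our recursion is a formal version of the Ward
identities of conformal field theory; recursions of this kind for
correlation functions were used to construct vertex algebras in \cite{FZ}.

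For tensor algebras of free fields, the two sides of the associativity
axiom have been compared by means of explicit Wick expansions
\cite{H,FQ,FHQ}; here neither side has to be computed. General existence
theorems are given in \cite{L1,L2}, for compatible sets of fields, and in
\cite{M}, where opposite fields and Dong's lemma are used as in \cite{BK}.
The tensor algebra also serves as a step towards enveloping vertex algebras
in \cite{DK,R}. The detailed comparison above is with \cite{BK}, the only
complete proof of the theorem that we have examined.

\section{Fields and Field Algebras}\label{sec:fields}

This section fixes the notation, which mostly follows \cite{BK,K}.
Vector spaces are over $\CC$. A \emph{field} on $V$ is a series
$a(z)=\sum_{n\in\ZZ}a_{(n)}z^{-n-1}$ with $a_{(n)}\in\End V$ that maps $V$
to $V((z))$. The fields form a space $\glf(V)$. We put
\[
a(z)_+=\sum_{n<0}a_{(n)}z^{-n-1},\qquad
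a(z)_-=\sum_{n\ge0}a_{(n)}z^{-n-1},
\]
\[
a_\la=\Res_z e^{\la z}a(z)=\sum_{n\ge0}\frac{\la^n}{n!}\,a_{(n)}.
\]
Formulas containing $\la,\mu$ are read as identities of formal power series
in these variables. The symbol $i_{z,w}$ means expansion in non-negative
powers of the second variable $w$; thus
$i_{z,w}\,a(z+w)=e^{w\partial_z}a(z)$.

For $n\in\ZZ$, the \emph{$n$-th product} of two fields is
\begin{equation}\label{eq:nprod}
a(w)_{(n)}\phi(w)=\Res_x\bigl(a(x)\phi(w)\,i_{x,w}(x-w)^n
-\phi(w)a(x)\,i_{w,x}(x-w)^n\bigr).
\end{equation}
Expanding the binomials, we get for $n\ge0$:
\begin{align}
\label{eq:pos}
a(w)_{(n)}\phi(w)&=\sum_{m=0}^n\binom nm(-w)^{n-m}\,[a_{(m)},\phi(w)],\\
\label{eq:neg}
n!\,a(w)_{(-n-1)}\phi(w)&=\bigl(\partial_w^na(w)_+\bigr)\phi(w)
+\phi(w)\bigl(\partial_w^na(w)_-\bigr).
\end{align}
These are again fields, since $a(w)_-v$ is a finite sum for each $v\in V$.
Summation over $n$ gives
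\begin{align}
\label{eq:genla}
\sum_{n\ge0}\frac{\la^n}{n!}\,a(w)_{(n)}\phi(w)
&=e^{-\la w}\,[a_\la,\phi(w)],\\
\label{eq:genminus}
\sum_{n\ge0}z^{-n-1}a(w)_{(n)}\phi(w)
&=[\,i_{z,w}\,a(z+w)_-,\phi(w)],\\
\label{eq:genplus}
\sum_{n<0}z^{-n-1}a(w)_{(n)}\phi(w)
&=a(z+w)_+\,\phi(w)+\phi(w)\,i_{w,z}\,a(z+w)_-.
\end{align}
Here \eqref{eq:genminus} uses
$\sum_{n\ge m}\binom nm(-w)^{n-m}z^{-n-1}=i_{z,w}(z+w)^{-m-1}$,
and \eqref{eq:genplus} is Taylor's formula.

\begin{definition}
A \emph{field algebra} is a space $V$ with a non-zero vector $\vac$, an
operator $T$ and a linear map $V\to\glf(V)$,
$A\mapsto Y(A,z)=\sum_nA_{(n)}z^{-n-1}$, subject to the following
conditions for all $A,B,C\in V$: the \emph{vacuum axioms}
\[
Y(\vac,z)=I_V,\qquad Y(A,z)\vac=A+(TA)z+\cdots\in V[[z]],
\]
\emph{translation invariance}
\[
[T,Y(A,z)]=Y(TA,z)=\partial_zY(A,z),
\]
and \emph{associativity}: for some $N\ge0$,
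\begin{equation}\label{eq:assoc}
(z+w)^N\,Y(Y(A,z)B,w)C=(z+w)^N\,i_{z,w}\,Y(A,z+w)Y(B,w)C.
\end{equation}
\end{definition}

In \cite{BK} the last axiom is written with $-w$ in place of $w$. A pair
$(a,B)$ of vectors satisfies the \emph{$n$-th product axioms} if
\begin{equation}\label{eq:nth}
Y(a_{(n)}B,w)=Y(a,w)_{(n)}Y(B,w)\qquad\text{for all }n\in\ZZ.
\end{equation}

\begin{definition}
A \emph{Leibniz conformal algebra} is a $\CC[T]$-module $R$ with a
$\CC$-bilinear product $R\times R\to R[\la]$, $(a,b)\mapsto[a_\la b]$,
such that
\begin{gather}
\label{eq:sesq}
[(Ta)_\la b]=-\la\,[a_\la b],\qquad [a_\la(Tb)]=(\la+T)[a_\la b],\\
\label{eq:jacobi}
[a_\la[b_\mu c]]-[b_\mu[a_\la c]]=[[a_\la b]_{\la+\mu}c].
\end{gather}
\end{definition}

Brackets with a comma will always be commutators of operators.

\section{Associativity}\label{sec:assoc}

\begin{proposition}\label{prop:assoc}
Let $Y\colon V\to\glf(V)$ be a linear map, and let $\vac\in V$ satisfy
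$Y(\vac,z)=I_V$. Suppose that $S\subset V$ has the following properties:
\begin{enumerate}
\item[(i)] the vectors $a^1_{(-1)}\cdots a^k_{(-1)}\vac$, where $k\ge0$
and $a^i\in S$, span $V$;
\item[(ii)] \eqref{eq:nth} holds for all $a\in S$, $B\in V$.
\end{enumerate}
Then \eqref{eq:assoc} holds for all $A,B,C\in V$, with $N$ depending only
on $A$ and $C$.
\end{proposition}

\begin{proof}
Put
\begin{align*}
F(A,B,C)&=Y(Y(A,z)B,w)C\ \in V((w))((z)),\\
G(A,B,C)&=i_{z,w}\,Y(A,z+w)Y(B,w)C\ \in V((z))((w)).
\end{align*}
Fix $a\in S$ and write $a(z)=Y(a,z)$. By (ii), together with
\eqref{eq:neg}, \eqref{eq:genplus} and \eqref{eq:genminus} respectively,
\begin{align}
\label{eq:a}
Y(a_{(-1)}A,z)&=a(z)_+Y(A,z)+Y(A,z)\,a(z)_-,\\
\label{eq:b}
Y(a(z)_+B,w)C&=a(z+w)_+Y(B,w)C+Y(B,w)\,i_{w,z}\,a(z+w)_-C,\\
\label{eq:c}
i_{z,w}\,a(z+w)_-Y(B,w)C&=Y(a(z)_-B,w)C+Y(B,w)\,i_{z,w}\,a(z+w)_-C.
\end{align}

Insert \eqref{eq:a} in $F(a_{(-1)}A,B,C)$, and rewrite the first term by
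\eqref{eq:b} with $Y(A,z)B$ in place of $B$. This substitution is allowed
because \eqref{eq:b} is an identity in $V((w))[[z]]$, linear in $B$.
The result is
\begin{equation}\label{eq:F}
\begin{split}
F(a_{(-1)}A,B,C)={}&a(z+w)_+F(A,B,C)
+\sum_{j\ge0}z^{-j-1}F(A,a_{(j)}B,C)\\
&+\sum_{j\ge0}\bigl(i_{w,z}(z+w)^{-j-1}\bigr)F(A,B,a_{(j)}C).
\end{split}
\end{equation}
Now insert \eqref{eq:a} in $G(a_{(-1)}A,B,C)$, and rewrite the second term
by \eqref{eq:c}. The latter is an identity in $V[z^{-1}]((w))$, so
$i_{z,w}Y(A,z+w)$ can be applied to it. The result is
\begin{equation}\label{eq:G}
\begin{split}
G(a_{(-1)}A,B,C)={}&a(z+w)_+G(A,B,C)
+\sum_{j\ge0}z^{-j-1}G(A,a_{(j)}B,C)\\
&+\sum_{j\ge0}\bigl(i_{z,w}(z+w)^{-j-1}\bigr)G(A,B,a_{(j)}C).
\end{split}
\end{equation}
All four sums are finite.

The vectors $A$ for which the proposition holds form a subspace. It
contains $\vac$, since $F(\vac,B,C)=Y(B,w)C=G(\vac,B,C)$. Suppose that it
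contains $A$. Given $C$, choose $p\ge0$ with $a_{(j)}C=0$ for $j\ge p$, and
an exponent $M$ that works for the pairs $(A,C)$ and $(A,a_{(j)}C)$,
$0\le j<p$. After multiplication by $(z+w)^{M+p}$, the right-hand sides of
\eqref{eq:F} and \eqref{eq:G} agree term by term. Indeed, $(z+w)^p$ turns
both expansions of $(z+w)^{-j-1}$ into the same polynomial, $(z+w)^M$ makes
each $F$ equal to the corresponding $G$, and the power series
$a(z+w)_+\in(\End V)[[z,w]]$ acts on $V((w))((z))$ and $V((z))((w))$ by the
same formula on coefficients. So the subspace contains $a_{(-1)}A$, and by
(i) it is all of $V$.
\end{proof}

\section{The Tensor Field Algebra}\label{sec:tens}

Fix a Leibniz conformal algebra $R$. Let
$V=\tens(R)=\bigoplus_{m\ge0}R^{\otimes m}$, with tensor products over
$\CC$. As in \cite{BK}, we take $\vac=1\in R^{\otimes0}$, and $T$ is the
derivation of the tensor algebra that extends the action of $T$ on $R$.

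\begin{theorem}[Bakalov--Kac]\label{thm:main}
There is exactly one field algebra structure $Y$ on $(V,\vac,T)$ such that,
for all $a,b\in R$ and $B\in V$,
\[
a_\la b=[a_\la b],\qquad a_{(-1)}B=a\otimes B,
\]
and the pair $(a,B)$ satisfies the $n$-th product axioms \eqref{eq:nth}.
\end{theorem}

We begin with the fields attached to the elements of $R$.

\begin{lemma}\label{lem:gen}
There is exactly one linear map $R\to\glf(V)$, $a\mapsto a(z)$, such that,
for all $a,b\in R$ and $C\in V$:
\begin{enumerate}
\item[(a)] $a_{(-1)}C=a\otimes C$ and $a_\la\vac=0$;
\item[(b)] $(Ta)(z)=\partial_za(z)$;
\item[(c)] $[a_\la,b(z)]=e^{\la z}\,[a_\la b](z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (a) and (b) force $a(z)_+C=(e^{zT}a)\otimes C$. The coefficient
of $z^0$ in (c) is
\begin{equation}\label{eq:const}
[a_\la,b_{(-1)}]=\Res_z z^{-1}e^{\la z}\,[a_\la b](z),
\end{equation}
that is,
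\begin{equation}\label{eq:wick}
a_\la(b\otimes C)=b\otimes a_\la C
+\sum_{k\ge0}\frac{\la^k}{k!}\,[a_\la b]_{(k-1)}C.
\end{equation}
Together with $a_\la\vac=0$, this determines all $a_\la$ by induction on
the tensor degree. Hence the map is unique.

For existence, take these formulas as the definition. By induction, the
right-hand side of \eqref{eq:wick} is trilinear in $a,b,C$ and polynomial
in $\la$, so we obtain fields satisfying (a) and \eqref{eq:const}.
Property (b) is clear for $a(z)_+$. For $a(z)_-$ it says that
$(Ta)_\la=-\la a_\la$, which follows inductively from \eqref{eq:wick} and
\eqref{eq:sesq}.

Let $D(a,b;z)=[a_\la,b(z)]-e^{\la z}[a_\la b](z)$. Its coefficient of $z^0$
vanishes by \eqref{eq:const}, and $D(a,Tb;z)=\partial_zD(a,b;z)$ by (b) and
\eqref{eq:sesq}. Therefore $D(a,b;z)$ contains only negative powers of $z$.
So it kills a given vector if and only if
\[
J(a,b):=\Res_z e^{\mu z}D(a,b;z)=[a_\la,b_\mu]-[a_\la b]_{\la+\mu}
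\]
does. Clearly $J(a,b)\vac=0$. Suppose that $C$ is killed by all $J(a,b)$,
so that (c) holds on $C$. For $c\in R$, we get from \eqref{eq:const}:
\begin{align*}
[a_\la,[b_\mu,c_{(-1)}]]\,C
&=\Res_z z^{-1}e^{\mu z}\,\bigl[a_\la,[b_\mu c](z)\bigr]\,C\\
&=\Res_z z^{-1}e^{(\la+\mu)z}\,[a_\la[b_\mu c]](z)\,C.
\end{align*}
Subtract the same equation with $(a,\la)$ and $(b,\mu)$ exchanged. By
\eqref{eq:jacobi} and \eqref{eq:const},
\begin{align*}
[[a_\la,b_\mu],c_{(-1)}]\,C
&=\Res_z z^{-1}e^{(\la+\mu)z}\,[[a_\la b]_{\la+\mu}c](z)\,C\\
&=\bigl[[a_\la b]_{\la+\mu},c_{(-1)}\bigr]\,C.
\end{align*}
This says that $J(a,b)(c\otimes C)=c\otimes J(a,b)C=0$. Thus (c) follows by
induction on the tensor degree.
\end{proof}

Now define a linear map $Y\colon V\to\glf(V)$ by
\begin{equation}\label{eq:Y}
Y(\vac,z)=I_V,\qquad
Y(a\otimes A,z)=a(z)_{(-1)}Y(A,z)\qquad(a\in R,\ A\in V).
\end{equation}
In particular $Y(a,z)=a(z)$, so the notation $a_{(n)}$ is unambiguous.

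\begin{lemma}\label{lem:nth}
The $n$-th product axioms \eqref{eq:nth} hold for all $a\in R$, $B\in V$.
\end{lemma}

\begin{proof}
For $n=-k-1<0$ we have $a_{(n)}B=(T^ka)\otimes B/k!$, and the claim follows
from \eqref{eq:Y}, \eqref{eq:neg} and Lemma~\ref{lem:gen}(b). By
\eqref{eq:genla}, the cases $n\ge0$ amount to
\begin{equation}\label{eq:Delta}
Y(a_\la B,w)=\Delta\,Y(B,w),\qquad\text{where }\Delta=e^{-\la w}\ad a_\la.
\end{equation}
For $B=\vac$ this reads $0=0$. Suppose that the lemma holds for some $B$
and all $a\in R$, and let $b\in R$. The operator $\Delta$ obeys the Leibniz
rule, and $\Delta\,b(x)=e^{\la(x-w)}[a_\la b](x)$ by
Lemma~\ref{lem:gen}(c). Apply it to the residue \eqref{eq:nprod} that
defines $b(w)_{(-1)}Y(B,w)$. Expanding $e^{\la(x-w)}$ in powers of $\la$,
we find
\[
\Delta\,Y(b\otimes B,w)=b(w)_{(-1)}\bigl(\Delta\,Y(B,w)\bigr)
+\sum_{k\ge0}\frac{\la^k}{k!}\,[a_\la b](w)_{(k-1)}Y(B,w).
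\]
By the inductive hypothesis and \eqref{eq:wick}, the right-hand side equals
$Y(a_\la(b\otimes B),w)$. This is \eqref{eq:Delta} for $b\otimes B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $Y$ has the three properties listed in the theorem, by
\eqref{eq:wick} with $C=\vac$, Lemma~\ref{lem:gen}(a) and
Lemma~\ref{lem:nth}. It is associative by Proposition~\ref{prop:assoc}
with $S=R$.

Since $T$ is a derivation of $\otimes$ and
$Y(a\otimes A,z)=a(z)_+Y(A,z)+Y(A,z)a(z)_-$, induction on the degree of $A$
gives
\[
Y(A,z)\vac=e^{zT}A,\qquad Y(TA,z)=\partial_zY(A,z).
\]
For the remaining axiom, put $C=\vac$ in \eqref{eq:assoc}. Both series then
lie in $V((z))[[w]]$, where multiplication by $z+w$ is invertible, so
\[
e^{wT}Y(A,z)B=\bigl(e^{w\partial_z}Y(A,z)\bigr)e^{wT}B.
\]
The coefficient of $w$ gives $[T,Y(A,z)]=\partial_zY(A,z)$. Hence $V$ is a
field algebra.

Finally, let $Y'$ be any structure as in the theorem. The fields
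$Y'(a,z)$, $a\in R$, satisfy conditions (a) and (b) of Lemma~\ref{lem:gen}
by the hypothesis on $a_{(-1)}$, the vacuum axioms and translation
invariance. They satisfy (c) by \eqref{eq:genla} and the $n$-th product
axioms for $a,b\in R$, $n\ge0$. So $Y'(a,z)=a(z)$. The $(-1)$-st product
axiom now shows that $Y'$ obeys \eqref{eq:Y}, and therefore $Y'=Y$.
\end{proof}

\begin{remark}
The exponent $N$ obtained here does not depend on $B$. Under the
translation in the proof of \cite[Proposition~3.1]{BK}, this uniformity is
the locality of the pairs $(Y(A,z),Y^{\mathrm{op}}(C,z))$. Thus
\cite[Lemma~5.4]{BK} is recovered as well, although it played no part in
the argument.
\end{remark}

\end{document}
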